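\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lst}{\leq_{\mathrm{st}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact indexability conditions for restless projects\\ and queueing admission control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when a finite-state \emph{restless bandit (RB)} has a dynamic allocation index whatever its costs, and applies the answer to admission control in a birth--death queue. It sharpens the sufficient conditions of [J. Ni\~no-Mora (2002), \textit{Math. Program.} \textbf{93}, 361--413], where the queue was shown to be indexable under concave nondecreasing drifts and convex nondecreasing holding costs. The results are as follows:
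(i) an RB with $n$ controllable states is indexable for all costs iff $2n$ marginal workloads are positive, which under discounting is decided in a number of operations quartic in the number of states;
(ii) the same question restricted to action-independent costs is coNP-hard;
(iii) RBs whose transition laws interlace, including birth--death processes with monotone controls, are Whittle indexable for all increasing holding costs;
(iv) under increasing holding costs, the queue has an admission index, possibly infinite, on nonnegative charges, with \emph{no condition on its rates};
(v) the queue is indexable for \emph{all} holding costs iff $n$ explicit sums are positive; and
(vi) it is indexable by threshold policies for all convex nondecreasing costs iff it is so for linear costs, which is again an explicit condition.
The queueing results hold under both the discounted and the long-run average criteria.
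\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives necessary and sufficient conditions for the existence of dynamic allocation indices for binary-action Markovian projects, or \emph{restless bandits (RBs)}. It connects three lines of work: (1) conditions for indexability; (2) index analysis of birth--death queues; and (3) parametric linear complementarity. We review them in turn.

\subsection*{Conditions for indexability}
Whittle \cite{whittle} defined the index of a state as the activity charge at which both actions are optimal there. He observed that the definition is meaningful only for \emph{indexable} projects, and asked for simple conditions ensuring that property. Ni\~no-Mora \cite{nm01,nm02} supplied such conditions through \emph{partial conservation laws (PCLs)}. By \cite[Theorem 6.3]{nm02}, a project is indexable if its \emph{marginal workloads} are positive on a postulated family $\mathcal F$ of active sets, and an adaptive-greedy algorithm produces a monotone sequence. If $\mathcal F$ contains all sets, the second condition is automatic. The first then involves no costs, but consists of $n2^n$ inequalities.

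Indexability under \emph{given} costs has since been characterized geometrically \cite{nm06,nm07}, and it can be tested in subcubic time \cite{ggk}. Akbarzadeh and Mahajan \cite{am} gave sufficient conditions which do not involve the costs, such as a discount factor of at most $1/2$. See \cite{nm23} for a survey. We know of no earlier tractable condition on the dynamics that is both necessary and sufficient for indexability under all costs.

\subsection*{Index analysis of birth--death queues}
The main application in \cite{nm02} is admission control, where concavity and convexity assumptions yield threshold policies and indexability together. Later analyses, such as that of general birth--death bandits in \cite{lav}, also rest on the optimality of threshold policies. Yet a queue whose service speeds up or slows down under load need not have a monotone optimal policy, and such methods then do not apply.

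Glazebrook, Hodge and Kirkbride \cite{ghk} treated a server allocation model by dividing the objective by the charge and varying the holding cost instead. We borrow that rescaling in Section \ref{s:half}.

\subsection*{Parametric linear complementarity}
The optimality equations of an RB form a linear complementarity problem, and indexability is akin to the monotonicity property studied by Cottle \cite{cottle}. Positivity of all marginal workloads corresponds to the \emph{$n$-step vector} property of Pang and Chandrasekaran \cite{pc}. Morris and Lawrence \cite{ml} characterized the P-matrices having such vectors, and showed that these vectors fill the interior of a simplicial cone. Morris \cite{morris} computed a related canonical form in strongly polynomial time in certain cases.

Theorem \ref{t:cone} below is the RB form of the Morris--Lawrence result, and the algorithm in Section \ref{s:alg} is a parametric pivoting method of the kind used in \cite{pc}. Those ideas belong to these authors. We give direct proofs, and use none of their theorems.

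\subsection*{Goals, contributions, and structure}
Our goal is to replace the sufficient conditions of \cite{nm02} by exact ones. The contributions are:
(i) an exact and efficiently checkable criterion for indexability under all costs (Theorem \ref{t:all});
(ii) a criterion for given costs, in which marginal costs may compensate for negative marginal workloads (Theorem \ref{t:half});
(iii) their consequences on ordered state spaces (Theorems \ref{t:inter} and \ref{t:bd});
(iv) a hardness result showing that (i) does not extend to natural subclasses of costs (Theorem \ref{t:hard});
(v) indexability theorems for admission control with no hypothesis on the costs, or with none on the rates (Theorem \ref{t:ac}); and
(vi) the exact range of validity of the threshold result in \cite{nm02} (Theorem \ref{t:thr}).
We also answer, for the family of all active sets, an open problem posed in \cite[Section 6.4]{nm02}.

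Section \ref{s:mot} presents the queueing model. Sections \ref{s:rb} and \ref{s:ext} develop the tools, and Section \ref{s:ind} derives the general conditions. Section \ref{s:ac} analyzes the queue, Section \ref{s:app} gives applications, and Section \ref{s:con} concludes. The appendices contain the hardness proof and examples.

\section{Motivating problem: admission control in a birth--death queue}
\label{s:mot}
\subsection{Model description}
We use the model of \cite[Section 2]{nm02}. The number of customers lies in $N=\{0,\dots,n\}$. In state $i$ the arrival rate is $\lambda_i$, the service rate is $\mu_i$, and the holding cost rate is $h_i\in\R$. We assume only that $\lambda_i>0$ for $i<n$, $\lambda_n\ge0$, $\mu_0=0$, and $\mu_i>0$ for $i\geq1$.

In each state of $J=\{0,\dots,n-1\}$ the entry gate may be shut (the \emph{active} action) or open (the \emph{passive} action). In state $n$ it is shut. Every rejected customer costs $\nu$. The discount rate is $\alpha\ge0$, where $\alpha=0$ stands for the long-run average criterion.

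The model is \emph{indexable} if each $j\in J$ has an index $\nu_j\in\R$ such that shutting is strictly optimal at $j$ for $\nu<\nu_j$, and opening is strictly optimal for $\nu>\nu_j$. It is \emph{threshold-indexable} if, in addition, $\nu_0\le\dots\le\nu_{n-1}$.

\subsection{The known result and three problems}
Write $d_i=\mu_i-\lambda_i$ and
\[
\delta_j=\alpha+d_{j+1}-d_j,\qquad \eta_j=h_{j+1}-h_j,\qquad j\in J.
\]
It is proved in \cite[Sections 7.1--7.2]{nm02} that the model is threshold-indexable if
\begin{equation}\label{e:old}
\delta_0\ge\dots\ge\delta_{n-1}\ge\alpha,\quad \delta_0>\alpha,\qquad 0\le\eta_0\le\dots\le\eta_{n-1}.
\end{equation}
This leaves the following problems.
\begin{description}
\item[Problem 1:] Find all rates for which the model is indexable under every holding cost.
\item[Problem 2:] Given increasing holding costs, find all rates for which it is indexable.
\item[Problem 3:] Find the exact conditions for threshold-indexability.
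\end{description}
The answers involve the weights defined by $q_{-1}=0$, $q_0=1$ and
\begin{equation}\label{e:q}
\mu_{j+1}(q_{j+1}-q_j)=\alpha q_j+\lambda_j(q_j-q_{j-1}),\qquad j\in J,
\end{equation}
which are positive and increasing by induction, and the sums
\begin{equation}\label{e:GH}
G_j=\sum_{i=0}^j q_i\delta_i,\qquad H_j=\sum_{i=0}^j q_i\eta_i,\qquad Q_j=\sum_{i=0}^j q_i .
\end{equation}

\section{RBs: marginal measures and indexability}
\label{s:rb}
\subsection{The $\nu$-charge problem}
Consider an RB with finite state space $N$ and a nonempty set $J\subseteq N$ of $n$ \emph{controllable} states. Action $a\in\{0,1\}$ has transition matrix $P^a$, with rows $p_i^a$, and $p_i^0=p_i^1$ for $i\notin J$. Until Section \ref{s:avg} the discount factor is $\beta\in(0,1)$. Inequalities between vectors, strict or not, are componentwise.

Let $\mathcal H$ be the space of pairs $f=(f^0,f^1)\in\R^N\times\R^N$ with $f_i^0=f_i^1$ for $i\notin J$. We view $f^a_i$ as a one-period cost, and call $f$ \emph{action-independent} if $f^0=f^1$. A policy $u\in[0,1]^J$ is active in state $j$ with probability $u_j$. It has transition matrix $P^u$, cost vector $f^u$, and value $v^u(f)=(I-\beta P^u)^{-1}f^u$. An \emph{active set} $S\subseteq J$ is identified with the policy $1_S$. Define the \emph{marginal measures}
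\[
m_j^u(f)=f_j^1-f_j^0+\beta(p_j^1-p_j^0)\,v^u(f),\qquad j\in J.
\]
They are linear in $f$ and continuous in $(u,f)$.

Let $a_j(f)$ be the same expression with $v^u(f)$ replaced by the minimal value function. Thus the active action is optimal at $j$ iff $a_j(f)\le0$, and the passive one iff $a_j(f)\ge0$. By standard dynamic programming \cite{put}, an optimal active set exists, and
\begin{equation}\label{e:opt}
S\text{ is optimal for }f\iff m^S(f)\le0\text{ on }S\text{ and }m^S(f)\ge0\text{ on }J\setminus S .
\end{equation}
In that case $a(f)=m^S(f)$. Note that $a(tf)=t\,a(f)$ for $t>0$.

Given costs $h\in\mathcal H$ and activity weights $\theta\in\mathcal H$, the \emph{$\nu$-charge problem} has costs $h+\nu\theta$. The \emph{marginal workloads} and \emph{marginal costs} of \cite{nm02} are
\[
w^S=m^S(\theta),\qquad c^S=-m^S(h).
\]
\emph{Whittle's case} is $J=N$, $\theta^1=\mathbf 1$, $\theta^0=\mathbf 0$.

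\begin{definition}[Indexability]\label{d:ind}
The RB is \emph{indexable} if there are real numbers $\nu_j$ such that $\sgn a_j(h+\nu\theta)=\sgn(\nu-\nu_j)$ for all $j\in J$ and $\nu\in\R$.
\end{definition}

The critical charge is thus unique, as in \cite[Section 2.2]{nm02} and \cite{ggk}. Some authors, e.g.\ \cite{am}, allow a tie to persist over an interval of charges. We do not use that convention.

\subsection{Policy exchanges and positive directions}
Define the row vectors
\[
x_j^S=(x_{jk}^S)_{k\in N}=\beta(p_j^1-p_j^0)(I-\beta P^S)^{-1},
\]
which depend only on the dynamics. The following identity is a marginal version of the decomposition laws in \cite[Section 6]{nm02}.

\begin{lemma}\label{l:ex}
For $u\in[0,1]^J$, $T\subseteq J$, $f\in\mathcal H$ and $j\in J$,
\[
m_j^u(f)=m_j^T(f)+\sum_{k\in J}x_{jk}^T\,\bigl(u_k-1_T(k)\bigr)\,m_k^u(f).
\]
\end{lemma}
\begin{proof}
Let $z_k=(u_k-1_T(k))m_k^u(f)$ on $J$, and $z_k=0$ elsewhere. Then $v^u=f^u+\beta P^uv^u=f^T+\beta P^Tv^u+z$. Hence $v^u-v^T=(I-\beta P^T)^{-1}z$. Multiply by $\beta(p_j^1-p_j^0)$.
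\end{proof}

Our main object is the open convex cone
\[
\K=\{e\in\mathcal H:\ m_j^S(e)>0\text{ for all }S\subseteq J,\ j\in J\}.
\]
The next result is essentially the PCL theorem for $\mathcal F=2^J$.

\begin{lemma}\label{l:mon}
Let $f\in\mathcal H$. If $e\in\K$, then $t\mapsto a_j(f+te)$ is a continuous increasing bijection of $\R$. If only $m^S(e)\ge0$ for all $S$, that function is nondecreasing.
\end{lemma}
\begin{proof}
By \eqref{e:opt}, the values of $t$ for which a given $S$ is optimal form a closed interval. On it, $a_j(f+te)$ is affine with slope $m_j^S(e)$. Finitely many such intervals cover $\R$.
\end{proof}

\begin{remark}\label{r:ag}
For $e\in\K$, the zeros $t_j$ of these functions are found by the adaptive-greedy algorithm of \cite{nm02} with $\mathcal F=2^J$. Start from $S=J$, which is optimal for very negative $t$. Repeatedly delete a state $k\in S$ minimizing $-m_k^S(f)/m_k^S(e)$. The minimum is $t_k$, and both $S$ and $S\setminus\{k\}$ are optimal there.
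\end{remark}

\section{Extremal active sets: computation and properties}
\label{s:ext}
This section reduces the $n2^n$ inequalities defining $\K$ to at most $2n$.

\subsection{An adaptive-greedy algorithm}\label{s:alg}
\begin{definition}[Extremal set]
A set $T\subseteq J$ is \emph{extremal for $j\in J$} if $x_{jk}^T\le0$ for $k\in T$ and $x_{jk}^T\ge0$ for $k\in J\setminus T$.
\end{definition}

Let $r^S=\mathbf 1^{\top}(I-\beta P^S)^{-1}$, a positive row vector. Consider the following algorithm.

\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\textbf{ALGORITHM} $\mathrm{EX}(j)$\\
\textbf{let} $S:=J$\\
\textbf{while} $x_{jk}^S>0$ for some $k\in S$ \textbf{do}\\
\hspace*{2em}\textbf{choose} $k\in S$ maximizing $x_{jk}^S/r_k^S$;\quad \textbf{let} $S:=S\setminus\{k\}$\\
\textbf{return} $S$
\end{minipage}}
\end{center}

\begin{proposition}\label{p:alg}
$\mathrm{EX}(j)$ returns an extremal set for $j$. All $n$ runs together take $O(|N|^4)$ arithmetic operations and comparisons, whatever the value of $\beta$.
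\end{proposition}
\begin{proof}
The vector $z^S(t)=x_j^S+t\,r^S$ is the unique solution of
\[
z(I-\beta P^S)=\beta(p_j^1-p_j^0)+t\mathbf 1^\top .
\]
We claim that for every set $S$ visited there is a $t\le0$ with $z^S(t)\le0$ on $S$ and $z^S(t)\ge0$ on $J\setminus S$. For $S=J$ any sufficiently negative $t$ will do.

Suppose the claim holds for $S$ with the value $t$, and that $k$ is deleted. Put $t'=-x_{jk}^S/r_k^S<0$. Since $z_k^S(t)\le0$, we have $t\le t'$, so $z^S(t')\ge0$ on $J\setminus S$. By the choice of $k$, we have $z^S(t')\le0$ on $S$ and $z_k^S(t')=0$. The last equality means that $z^S(t')P^S$ does not involve row $k$ of $P^S$. Hence $z^{S\setminus\{k\}}(t')=z^S(t')$, and the claim holds for $S\setminus\{k\}$.

On termination $x_j^S\le0$ on $S$, while $x_j^S=z^S(0)\ge z^S(t)\ge0$ on $J\setminus S$. So $S$ is extremal. A run requires one matrix inversion and at most $n$ rank-one updates of the inverse, each costing $O(|N|^2)$.
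\end{proof}

\subsection{The cone of positive directions}
For each $j\in J$ fix an extremal set $T_j$, and write $\omega_j(f)=m_j^{T_j}(f)$.

\begin{theorem}[Reduction to extremal sets]\label{t:cone}\mbox{}
\begin{itemize}
\item[(a)] $\K=\{f\in\mathcal H:\ m^\emptyset(f)>0,\ \omega(f)>0\}$.
\item[(b)] If $\K\ne\emptyset$, then $\K=\{f\in\mathcal H:\ \omega(f)>0\}$.
\item[(c)] If $f\in\K$, then $\min_{S\subseteq J}m_j^S(f)=\omega_j(f)$ for $j\in J$.
\end{itemize}
\end{theorem}
\begin{proof}
In Lemma \ref{l:ex} with $T=T_j$, the factors $x_{jk}^T$ and $u_k-1_T(k)$ are both nonpositive for $k\in T$, and both nonnegative for $k\notin T$. Therefore
\begin{equation}\label{e:key}
m^u(f)\ge0\ \Longrightarrow\ m^u(f)\ge\omega(f).
\end{equation}
This gives (c).

Now let $(u(t),f(t))$, $0\le t\le1$, be a continuous path with $\omega(f(t))>0$ throughout. The set of $t$ with $m^{u(t)}(f(t))>0$ is open in $[0,1]$. By \eqref{e:key} it coincides with the set where $m^{u(t)}(f(t))\ge0$, which is closed. So if it contains $0$, it contains $1$.

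In (a) and (b), $\K$ is clearly contained in the stated set. For the reverse inclusion in (a), use the path $(t1_S,f)$ for each $S\subseteq J$. For (b), take $e\in\K$ and use the path $(1_\emptyset,(1-t)e+tf)$. This gives $m^\emptyset(f)>0$, and (a) applies.
\end{proof}

\section{Indexable RBs}
\label{s:ind}
\subsection{Indexability for all costs}
Call a class $\mathcal C\subseteq\mathcal H$ \emph{full} if $\{m^S(h):h\in\mathcal C\}=\R^J$ for every $S$. The class $\mathcal H$ is full. Indeed, give cost $0$ to the actions used by $S$. Then $v^S(h)=0$ and $m_j^S(h)=h_j^1-h_j^0$, which can be set freely through the unused actions.

\begin{theorem}[Indexability for all costs]\label{t:all}
Let $\mathcal C$ be full; for instance, $\mathcal C=\mathcal H$. The following are equivalent:
\begin{itemize}
\item[(a)] the RB is indexable for every $h\in\mathcal C$;
\item[(b)] $w_j^S>0$ for all $S\subseteq J$ and $j\in J$;
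\item[(c)] $w_j^\emptyset>0$ and $w_j^{T_j}>0$ for all $j\in J$.
\end{itemize}
Condition (c) can be tested in $O(|N|^4)$ operations.
\end{theorem}
\begin{proof}
Theorem \ref{t:cone}(a) gives (b)$\iff$(c), Lemma \ref{l:mon} gives (b)$\Rightarrow$(a), and Proposition \ref{p:alg} gives the count.

Suppose $w_j^S\le0$. Choose $h\in\mathcal C$ such that $m_k^S(h)$ equals $0$ for $k=j$, equals $-1$ at the other states of $S$, and equals $1$ at the remaining states of $J$. Then $S$ is optimal at $\nu=0$ and $a_j(h)=0$, so indexability would force $\nu_j=0$. Note that $m_j^S(h+\nu\theta)=\nu w_j^S$.

If $j\in S$, then by \eqref{e:opt} $S$ stays optimal for small $\nu>0$, and $a_j(h+\nu\theta)\le0$ there. If $j\notin S$, then $S$ stays optimal for small $\nu<0$, and $a_j(h+\nu\theta)\ge0$ there. Either case contradicts Definition \ref{d:ind}.
\end{proof}

In Whittle's case the criterion has a simple form. Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

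\begin{corollary}\label{c:wh}
In Whittle's case, the equation
\[
x=\beta\,\bigl(p_j^1-p_j^0+x^+P^0-x^-P^1\bigr)
\]
has a unique solution $x_j\in\R^N$ for each $j$. The RB is indexable for all costs iff $\|x_j\|_1<2$ for every $j$.
\end{corollary}
\begin{proof}
Since $|s^+-t^+|+|s^--t^-|=|s-t|$ for real $s,t$, the right-hand side is an $\ell^1$-contraction. By extremality, $x_j=x_j^{T_j}$ is its fixed point. The entries of $x_j$ sum to zero, so
\[
w_j^{T_j}=1+\sum_{k\in T_j}x_{jk}^{T_j}=1-\tfrac12\|x_j\|_1 .
\]
Finally, $w^\emptyset=\mathbf 1$.
\end{proof}

\begin{remark}
The crude bound $\|x_j\|_1\le\beta\|p_j^1-p_j^0\|_1/(1-\beta)$ already yields the strict forms of conditions (c) and (d) in \cite[Proposition 1]{am}, including $\beta<1/2$.
\end{remark}

One would like an equally tractable criterion for the costs most common in applications, namely those depending only on the state. In general none exists unless $\mathrm P=\mathrm{NP}$.

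\begin{theorem}\label{t:hard}
It is coNP-hard to decide whether an RB with rational transition matrices is indexable for all action-independent costs, even in Whittle's case with $\beta=9/10$.
\end{theorem}

The proof is in Appendix \ref{a:hard}.

\subsection{Trading marginal workloads against marginal costs}\label{s:half}
We now fix $h$, and allow marginal workloads to be negative. An indexable RB obviously satisfies the \emph{boundary condition}
\begin{equation}\label{e:B}
a(h+\nu\theta)>0\quad\text{and}\quad a(h-\nu\theta)<0\qquad\text{for all large }\nu .
\end{equation}
By \eqref{e:opt}, this says that for each $j$ the pairs $(w_j^\emptyset,-c_j^\emptyset)$ and $(w_j^J,c_j^J)$ are lexicographically positive. In Whittle's case it always holds, as $w^\emptyset=w^J=\mathbf 1$.

\begin{theorem}[Half-plane condition]\label{t:half}\mbox{}
\begin{itemize}
\item[(a)] Suppose there are reals $\sigma,\tau$ with $\sigma w_j^S+\tau c_j^S>0$ for all $S$ and $j$. Then the RB is indexable iff \eqref{e:B} holds.
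\item[(b)] Suppose $c_j^S>0$ for all $S$ and $j$. Then, whatever $\theta$ may be, there are $\nu_j\in(0,\infty]$ such that $\sgn a_j(h+\nu\theta)=\sgn(\nu-\nu_j)$ for all $\nu\ge0$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Assume \eqref{e:B}, and let $e=\sigma\theta-\tau h\in\K$. If $\tau=0$, then \eqref{e:B} forces $\sigma>0$, and Lemma \ref{l:mon} applies.

Otherwise put $\bar\nu=-\sigma/\tau$, so that $h+\nu\theta=(\nu-\bar\nu)\theta-e/\tau$. Since $\emptyset$ is optimal for $e$ and $J$ is optimal for $-e$, the number $a_j(h+\bar\nu\theta)$ has the sign of $-\tau$. For $s>0$,
\[
\psi_\pm(s):=\frac{a_j(h+(\bar\nu\pm s)\theta)}{s}=a_j\Bigl(\pm\theta-\frac{e}{\tau s}\Bigr).
\]
Let $\tau>0$. By Lemma \ref{l:mon}, both $\psi_+$ and $\psi_-$ are continuous and strictly increasing, and they tend to $-\infty$ as $s\searrow0$. By \eqref{e:B}, $\psi_-$ is negative for large $s$, hence for all $s$. Also $\psi_+$ is positive for large $s$, so it has exactly one zero. This is indexability.

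If $\tau<0$, both functions decrease strictly from $+\infty$. Then $\psi_+$ is positive throughout and $\psi_-$ has exactly one zero, with the same conclusion.

(b) Take $(\sigma,\tau)=(0,1)$, so that $\bar\nu=0$. Then $a_j(h)<0$, and $\psi_+$ increases strictly from $-\infty$ whether or not \eqref{e:B} holds. Let $\nu_j$ be its zero, or $\infty$ if it has none.
\end{proof}

\begin{remark}\label{r:half}
The case $(\sigma,\tau)=(1,0)$ is the PCL theorem for $\mathcal F=2^J$. By Theorem \ref{t:cone}(a), the hypothesis of (a) says that $2n$ planar vectors $(w_j^S,c_j^S)$, those with $S\in\{\emptyset,T_j\}$, lie in an open half-plane bounded by a line through the origin. In (b), apply Remark \ref{r:ag} with $f=\theta$ and $e=-h$. Then $\nu_j=-1/t_j$ if $t_j<0$, and $\nu_j=\infty$ otherwise.
\end{remark}

\subsection{Ordered state spaces}
Let $N=\{0,\dots,\ell\}$. Write $p\lst p'$ if $pg\le p'g$ for every nondecreasing $g$. The inequality $pg\le p'g$ is then strict whenever $p\ne p'$ and $g$ is strictly increasing. We say that the RB is \emph{interlacing} if
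\[
p_0^1\lst p_0^0\lst p_1^1\lst p_1^0\lst\dots\lst p_\ell^1\lst p_\ell^0 .
\]

\begin{theorem}[Interlacing projects]\label{t:inter}
Let the RB be interlacing, and let $h$ be action-independent and nondecreasing. Then
\begin{equation}\label{e:cpos}
c_j^S\ge\beta(p_j^0-p_j^1)h\ge0,\qquad S\subseteq J,\ j\in J.
\end{equation}
In Whittle's case, the RB is indexable for every strictly increasing action-independent $h$.
\end{theorem}
\begin{proof}
The rows of every $P^S$ are stochastically nondecreasing, so $P^S$ preserves nondecreasing vectors. Hence $v^S(h)-h=\sum_{t\ge1}(\beta P^S)^th$ is nondecreasing. As $c_j^S=\beta(p_j^0-p_j^1)v^S(h)$, this gives \eqref{e:cpos}.

Now let $h$ be strictly increasing, in Whittle's case. If $p_j^0\ne p_j^1$, then $c_j^S>0$. Otherwise $c_j^S=0$ and $w_j^S=1$. So Theorem \ref{t:half}(a) applies with $\tau=1$ and small $\sigma>0$.
\end{proof}

For birth--death dynamics the extremal sets are thresholds. Let $U_j=\{k\in J:k>j\}$.

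\begin{theorem}[Birth--death projects]\label{t:bd}
Let $P^0$ and $P^1$ be tridiagonal, with $p_j^1\lst p_j^0$ for all $j$. Then $T_j$ can be chosen so that
\[
\sgn\omega_j(f)=\sgn m_j^{U_j}(f),\qquad f\in\mathcal H .
\]
In particular, the RB is indexable for all costs iff $w_j^\emptyset>0$ and $w_j^{U_j}>0$ for all $j\in J$.
\end{theorem}
\begin{proof}
For any $S$, the matrix $R=(I-\beta P^S)^{-1}$ satisfies $R_{ik}=E_i^S[\beta^{\tau_k}]R_{kk}$, where $\tau_k$ is the hitting time of $k$. The chain cannot skip states, so $R_{ik}$ is nondecreasing in $i\le k$ and nonincreasing in $i\ge k$. Both $p_j^0$ and $p_j^1$ are supported on $\{j-1,j,j+1\}$. Hence
\begin{equation}\label{e:sign}
x_{jk}^S\ge0\quad(k<j),\qquad x_{jk}^S\le0\quad(k>j).
\end{equation}
Write $U=U_j$ and $T=U\cup\{j\}$. If $x_{jj}^U\ge0$, then $U$ is extremal and we are done.

Suppose $x_{jj}^U<0$. The matrices $P^T$ and $P^U$ differ only in row $j$, so $x_j^T(I-\beta P^U)=(1+x_{jj}^T)\,\beta(p_j^1-p_j^0)$. Thus
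\begin{equation}\label{e:rank}
x_j^T=(1+x_{jj}^T)\,x_j^U .
\end{equation}
It follows that $x_{jj}^T=x_{jj}^U/(1-x_{jj}^U)<0$, so $T$ is extremal. Lemma \ref{l:ex} gives $(1-x_{jj}^U)\,m_j^T(f)=m_j^U(f)$, so the signs agree. The last assertion follows from Theorem \ref{t:all}.
\end{proof}

For such projects, then, the PCL positivity condition on threshold policies already implies positivity on all $2^n$ policies.

\subsection{A Gittins-type characterization}
The open problem in \cite[Section 6.4]{nm02} asks when $\nu_j$ is the maximum of $c_j^S/w_j^S$ over all $S\in\mathcal F$ containing $j$. A result for nested families appears in \cite{nm06}. For $\mathcal F=2^J$ there is an exact answer.

\begin{proposition}\label{p:git}
Let $\theta\in\K$. The identity
\[
\nu_j=\max\{c_j^S/w_j^S:\ j\in S\subseteq J\}
\]
holds for all $j\in J$ and all $h\in\mathcal H$ iff $x_{jk}^\emptyset\ge0$ for all distinct $j,k\in J$.
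\end{proposition}
\begin{proof}
Let $X=(x_{jk}^\emptyset)_{j,k\in J}$ and $M=I-X$. We use Lemma \ref{l:ex} with $T=\emptyset$ throughout.

Suppose $M$ has nonpositive off-diagonal entries. As $w^J>0$ and $Mw^J=w^\emptyset>0$, it is a nonsingular M-matrix, so $M_{SS}^{-1}\ge0$ for every $S$. Take $f=h+\nu_j\theta$ and $y=\min(a(f),0)$. Applying the lemma to an optimal set gives $m^\emptyset(f)=a(f)-Xy\ge My$. Applying it to $S\ni j$ gives
\[
M_{SS}\,m_S^S(f)=m_S^\emptyset(f)\ge(My)_S\ge M_{SS}\,y_S .
\]
So $\nu_jw_j^S-c_j^S=m_j^S(f)\ge y_j=0$. Equality holds for an optimal set containing $j$.

Conversely, suppose $x_{jk}^\emptyset<0$ with $j\neq k$. Choose $h$ so that $m^{\{k\}}(h)$ equals $-1$ at $k$ and $0$ elsewhere. Then $\{k\}$ is optimal at $\nu=0$, and $\nu_j=0$. The lemma gives $c_j^\emptyset=-x_{jk}^\emptyset>0$. It also gives $M_{jj}m_j^{\{j\}}(f)=m_j^\emptyset(f)$ for all $f$. Hence $c_j^{\{j\}}/w_j^{\{j\}}=c_j^\emptyset/w_j^\emptyset>\nu_j$.
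\end{proof}

The condition holds when $P^0=I$, which recovers Gittins' formula.

\subsection{Extension to the long-run average criterion}\label{s:avg}
Let $\beta=1$, and suppose every $P^S$ is unichain. Then every $P^u$ is unichain too, since a closed set for $u$ is closed for each deterministic policy in the support of $u$.

The average-cost optimality equations have a solution \cite[Section 8.4]{put}. It is unique up to a constant: the difference $g$ of two solutions has $(I-P^u)g$ constant for some $u$, which forces $g$ to be constant. We define $a(f)$ from this solution, and $m^u(f)$ from the relative values of $u$. An action is called optimal if it attains the minimum in those equations. Then \eqref{e:opt} holds.

Let $\Pi^u$ be the limiting matrix of $P^u$. We have
\[
m_j^u(f)=f_j^1-f_j^0+x_j^uf^u,\qquad x_j^u=(p_j^1-p_j^0)(I-P^u+\Pi^u)^{-1}.
\]
These quantities are continuous in $u$, and they are the limits of the discounted ones as $\beta\nearrow1$. So Lemma \ref{l:ex} and relations \eqref{e:cpos}--\eqref{e:rank} pass to the limit. Some set is extremal for $j$ along a sequence $\beta\nearrow1$, and it is then extremal at $\beta=1$.

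The proofs above use nothing else. Hence Lemma \ref{l:mon}, Theorems \ref{t:cone}, \ref{t:all}, \ref{t:half}, \ref{t:inter} and \ref{t:bd}, and Proposition \ref{p:git} hold under the average criterion, except for the operation count in Theorem \ref{t:all}.

\section{Admission control problem: indexability analysis}
\label{s:ac}
We return to the model of Section \ref{s:mot}, with $\alpha\ge0$. Uniformize it at rate $\Lambda=\max_i\lambda_i+\max_i\mu_i$, so that $\beta=\Lambda/(\alpha+\Lambda)$. The one-period costs are $h_i/(\alpha+\Lambda)$. The activity weight is $\lambda_i/(\alpha+\Lambda)$ when the gate is shut, and $0$ otherwise.

The resulting RB is tridiagonal. It is interlacing, because $\lambda_i+\mu_{i+1}\le\Lambda$. Every policy is unichain, as state $0$ is always reachable. As in \cite{nm02}, we scale marginal measures by $\alpha+\Lambda$.

\subsection{Marginal workloads and costs}
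Let $\lambda_i^S=\lambda_i$ for $i\in J\setminus S$, and $\lambda_i^S=0$ otherwise. Define the $n\times n$ matrix $A_S$ by
\[
(A_Sy)_j=(\alpha+\lambda_j^S+\mu_{j+1})\,y_j-\mu_jy_{j-1}-\lambda_{j+1}^Sy_{j+1},\qquad j\in J .
\]
Terms with indices outside $J$ have zero coefficients.

\begin{lemma}\label{l:ac}\mbox{}
\begin{itemize}
\item[(a)] $A_S$ is invertible, $w_j^S=\lambda_j(A_S^{-1}\delta)_j$, and $c_j^S=\lambda_j(A_S^{-1}\eta)_j$. In particular, the holding costs form a full class.
\item[(b)] $w_j^{U_j}=\dfrac{\lambda_jG_j}{\mu_{j+1}q_{j+1}}$ and $c_j^{U_j}=\dfrac{\lambda_jH_j}{\mu_{j+1}q_{j+1}}$.
\item[(c)] $\sigma\theta-\tau h\in\K$ iff $\sigma G_j+\tau H_j>0$ for all $j\in J$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The off-diagonal entries of $A_S$ are nonpositive, its column sums are nonnegative, the last of these is positive, and its subdiagonal entries are nonzero. So its transpose is weakly chained diagonally dominant, and $A_S$ is invertible.

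Under cost rates $g_i$, the values of the $S$-active policy satisfy
\[
\alpha v_i+\gamma=g_i+\lambda_i^S(v_{i+1}-v_i)-\mu_i(v_i-v_{i-1}),
\]
where $\gamma$ is $0$ if $\alpha>0$ and is the average cost otherwise. Subtracting consecutive equations shows that $y_j=v_{j+1}-v_j$ solves $(A_Sy)_j=g_{j+1}-g_j$.

For $g=h$ we have $c_j^S=\lambda_jy_j$, as claimed. For the rejection rates $g_i=\lambda_i-\lambda_i^S$ we have $w_j^S=\lambda_j(1-y_j)$. Since
\[
(A_S\mathbf 1)_j=\alpha+\mu_{j+1}-\mu_j-(\lambda_{j+1}^S-\lambda_j^S),
\]
we get $A_S(\mathbf 1-y)=\delta$. Fullness holds because $\eta$ ranges over $\R^J$.

(b) For $S=U_j$ we have $\lambda_i^S=\lambda_i$ for $i\le j$, and $\lambda_{j+1}^S=0$. In $\sum_{i\le j}q_i(A_Sy)_i$, the coefficient of $y_i$ with $i<j$ is
\[
(\alpha+\lambda_i+\mu_{i+1})q_i-\mu_{i+1}q_{i+1}-\lambda_iq_{i-1},
\]
which vanishes by \eqref{e:q}. The coefficient of $y_j$ is likewise $\mu_{j+1}q_{j+1}$. Now apply (a).

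(c) For the costs $h_i=i$, inequality \eqref{e:cpos} makes all marginal costs positive. So $\K\ne\emptyset$. Combine Theorem \ref{t:cone}(b), Theorem \ref{t:bd} and part (b).
\end{proof}

\subsection{Indexability}
We can now solve Problems 1 and 2. Let $S(\nu)$ be the set of states in $J$ where shutting the gate is optimal.

\begin{theorem}[Indexability of admission control]\label{t:ac}
Let $\alpha\ge0$.
\begin{itemize}
\item[(a)] \emph{Arbitrary costs.} The model is indexable for every $h\in\R^N$ iff $G_j>0$ for all $j\in J$.
\item[(b)] \emph{Arbitrary rates.} Let $h$ be nondecreasing. Then $S(0)=J$, and $S(\nu)$ is nonincreasing on $\nu\ge0$. If also $h_1>h_0$, there are indices $\nu_j\in(0,\infty]$ such that, for $\nu\ge0$, shutting is strictly optimal at $j$ when $\nu<\nu_j$, and opening is strictly optimal when $\nu>\nu_j$. In that case the model is indexable on the whole real line iff
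\begin{equation}\label{e:ends}
A_\emptyset^{-1}\delta>0\quad\text{and}\quad A_J^{-1}\delta\ge0 .
\end{equation}
\item[(c)] More generally, if $\sigma G_j+\tau H_j>0$ for some $\sigma,\tau$ and all $j$, then the model is indexable iff \eqref{e:B} holds.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) follows from Theorem \ref{t:all} and Lemma \ref{l:ac}(a),(c). Part (c) follows from Theorem \ref{t:half}(a) and Lemma \ref{l:ac}(c).

In (b), all marginal costs are nonnegative by \eqref{e:cpos}, so $J$ is optimal at $\nu=0$. By Lemma \ref{l:mon} with $e=-h$, the quantity $a_j(h+\nu\theta)/\nu=a_j(\theta-e/\nu)$ is nondecreasing on $\nu>0$. So $S(\nu)$ is nonincreasing.

If $h_1>h_0$, then $H_j\ge\eta_0>0$ for all $j$. Thus $-h\in\K$, and both parts of Theorem \ref{t:half} apply. As $c^\emptyset>0$ and $c^J>0$, condition \eqref{e:B} reduces to $w^\emptyset>0$ and $w^J\ge0$. This is \eqref{e:ends}.
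\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item The condition in (a) holds whenever $\delta\ge0$ and $\delta_0>0$. This covers all nonincreasing arrival rates combined with all nondecreasing service rates.
\item Condition \eqref{e:ends} does not involve $h$. It is strictly weaker than the condition in (a); see Appendix \ref{a:ex}.
\item Both conditions can be checked in $O(n)$ operations. Since $A_S$ is tridiagonal, Remarks \ref{r:ag} and \ref{r:half} give the indices in (a) and (b) in $O(n^2)$ operations.
\end{enumerate}
\end{remark}

\subsection{Threshold-indexability}
We turn to Problem 3. Consider the condition
\begin{equation}\label{e:thr}
G_j>0\quad(j\in J),\qquad \frac{H_0}{G_0}\le\dots\le\frac{H_{n-1}}{G_{n-1}} .
\end{equation}

\begin{theorem}[Threshold-indexability]\label{t:thr}
Let $\alpha\ge0$.
\begin{itemize}
\item[(a)] Under \eqref{e:thr}, the model is threshold-indexable and $\nu_j=H_j/G_j$.
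\item[(b)] Conversely, threshold-indexability implies \eqref{e:thr} if the indices are distinct, or if $h$ is nondecreasing with $h_1>h_0$.
\item[(c)] The following are equivalent: (i) the model is threshold-indexable for every convex nondecreasing $h$; (ii) it is threshold-indexable for $h_i=i$; (iii) $G_j/Q_j$ is positive and nonincreasing in $j$.
\item[(d)] The model is threshold-indexable for every nondecreasing $h$ iff $G_j$ is positive and nonincreasing in $j$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Put $\rho_j=H_j/G_j$, $\rho_{-1}=-\infty$, $\rho_n=\infty$ and $U_{-1}=J$. For $-1\le j\le n-1$ and real $\nu\in[\rho_j,\rho_{j+1}]$, define $\hat a(\nu)=m^{U_j}(h+\nu\theta)$.

Let $j\in J$. At $\nu=\rho_j$ we have $m_j^{U_j}=0$ by Lemma \ref{l:ac}(b), and therefore $m^{U_j}=m^{U_{j-1}}$ by Lemma \ref{l:ex}. So $\hat a$ is well defined and continuous, and $\hat a_j(\rho_j)=0$. Each coordinate of $\hat a$ is strictly increasing, because $\theta\in\K$ by Lemma \ref{l:ac}(c). Thus $\sgn\hat a_j(\nu)=\sgn(\nu-\rho_j)$. By \eqref{e:opt}, $U_j$ is optimal on $[\rho_j,\rho_{j+1}]$, and hence $\hat a(\nu)=a(h+\nu\theta)$.

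(b) At $\nu=\nu_j$ the set $U_j$ is optimal and $a_j=0$, so $H_j=\nu_jG_j$. It remains to show that $G_j>0$. If the indices are distinct, $U_j$ stays optimal slightly above $\nu_j$, where $0<a_j=(\nu-\nu_j)w_j^{U_j}$. If $h$ is nondecreasing with $h_1>h_0$, then $H_j>0$, and $\nu_j>0$ by Theorem \ref{t:ac}(b). In both cases $G_j>0$.

(c) Clearly (i) implies (ii). For $h_i=i$ we have $H_j=Q_j$, so (ii) implies (iii) by part (b). If $h$ is convex nondecreasing, then $H_j/Q_j$ is a running weighted average of the nonnegative nondecreasing sequence $\eta$. It is therefore nonnegative and nondecreasing. Under (iii), so is $H_j/G_j=(H_j/Q_j)/(G_j/Q_j)$, and part (a) gives (i).

(d) For nondecreasing $h$, the sequence $H_j$ is nonnegative and nondecreasing, so sufficiency follows from (a). For necessity, apply (b) to $\eta=(1,0,\dots,0)$, for which $H_j\equiv1$.
\end{proof}

\begin{remark}
The ratio $G_j/Q_j$ is a running weighted average of $\delta$. So (c) asks that the drift be increasing and concave only \emph{on average}, and it contains the result under \eqref{e:old}. By Lemma \ref{l:ac}, condition \eqref{e:thr} is PCL-indexability relative to threshold policies. Part (b) is thus a converse to the PCL theorem for this model.
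\end{remark}

\section{Applications to routing, production and service control}
\label{s:app}
\subsection{Routing to parallel queues}
The routing heuristic of \cite[Section 8.1]{nm02} sends a customer to the queue with the smallest admission index below the rejection charge. It was derived for concave nondecreasing service rates and convex nondecreasing costs. By Theorem \ref{t:ac}(b), for nonnegative charges it is defined under arbitrary positive service rates and arbitrary increasing costs. A queue in a state with infinite index receives no customers.

\subsection{Make-to-stock queues with lost sales}
Let $i$ be the stock level, $\lambda_i$ the production rate and $\mu_i$ the sales rate. Suppose each completed item earns a subsidy $\nu$, as in \cite[Section 8.2]{nm02}. The activity rate is then $-\lambda_i^S$ in place of $\lambda_i-\lambda_i^S$. The proof of Lemma \ref{l:ac} goes through with $\delta_j=\alpha+\mu_{j+1}-\mu_j$, and so does Theorem \ref{t:ac}(a).

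Hence, if the sales rate is nondecreasing in the stock level, the product is indexable for all production rates, prices, stockout penalties and holding costs. This is useful because stockout penalties typically make the net cost rate nonmonotone.

\subsection{Service control}
Consider any finite continuous-time birth--death project with rates $\lambda_i^a$ and $\mu_i^a$ under action $a$, where $\lambda_i^1\le\lambda_i^0$ and $\mu_i^1\ge\mu_i^0$. An example is a customer class with abandonments, which competes for a server. Uniformized at twice its largest total rate, the project is interlacing.

By Theorem \ref{t:inter}, it is Whittle indexable for every strictly increasing holding cost. This holds under discounting, and also under the average criterion if the project is unichain. Neither convexity nor optimality of threshold policies is needed.

\section{Concluding remarks}
\label{s:con}
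We have characterized indexability under all costs for general finite RBs. For admission control, we have characterized indexability under all holding costs, indexability under any given increasing cost, and threshold-indexability under all convex nondecreasing costs.

Some limits should be noted. For a given nonmonotone cost outside the scope of Theorem \ref{t:ac}(c), we give no closed-form criterion, and the numerical test of \cite{ggk} is still needed. For general RBs, the PCL theorem with a restricted family $\mathcal F$ may apply where Theorem \ref{t:half} does not. We have not treated infinite buffers, nor the performance of the resulting index policies.

\appendix
\section{Hardness for action-independent costs}\label{a:hard}
\begin{proof}[Proof of Theorem \ref{t:hard}]
Given a graph $(\mathcal V,\mathcal E)$ and an integer $k$, it is NP-complete to decide whether some cut has at least $k$ edges \cite{gjs}. We may assume $|\mathcal E|/2<k\le|\mathcal E|$, since other instances are trivial. Put
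\[
r=k-\tfrac12,\qquad \beta=\tfrac9{10},\qquad \varepsilon=\frac{r}{2|\mathcal E|}-\frac19\in(0,1),\qquad \kappa=\frac1{1-\beta(1-\varepsilon)} .
\]
Then $\beta\kappa=2|\mathcal E|/r$.

The states are a root $o$, the vertices, the edges, and absorbing states $*$ and $\bar\imath$ for $i\in\mathcal V$. The transitions are as follows.
\begin{itemize}
\item A vertex or edge state stays put with probability $1-\varepsilon$ under either action. Otherwise it moves to $*$ if passive. If active, vertex $i$ moves to $\bar\imath$, and an edge moves to $\bar\imath$ for a uniformly chosen endpoint $i$.
\item The root moves to a uniformly chosen edge if passive. If active, it moves to vertex $i$ with probability $\deg(i)/(2|\mathcal E|)$.
\end{itemize}

Fix an action-independent $h$, and let $V$ be the optimal value function under charge $\nu$. At absorbing states $a=\nu$ and $V=(h+\min(\nu,0))/(1-\beta)$. At $y\in\mathcal V\cup\mathcal E$,
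\[
a_y=\nu-z_y,\qquad V_y=\kappa\bigl(h_y+\beta\varepsilon V_*-(z_y-\nu)^+\bigr),
\]
where $z_i=\beta\varepsilon(h_*-h_{\bar\imath})/(1-\beta)$ at a vertex, and $z$ at an edge is the mean of its values at the endpoints. So every state other than $o$ has an index. At the root,
\[
a_o=\nu+C+\frac2r\Bigl[\sum_{y\in\mathcal E}(z_y-\nu)^+-\frac12\sum_{i\in\mathcal V}\deg(i)(z_i-\nu)^+\Bigr].
\]
The constant $C$ depends only on the values of $h$ on $\mathcal V\cup\mathcal E$. Thus $C$ and $(z_i)_{i\in\mathcal V}$ can be chosen arbitrarily and independently.

Let $W=\{i\in\mathcal V:z_i>\nu\}$. Every edge with $z_y>\nu$ meets $W$. The number of edges meeting $W$ is $\frac12\sum_{i\in W}\deg(i)+\frac12\mathrm{cut}(W)$. Hence, away from breakpoints,
\[
\frac{da_o}{d\nu}\ge1-\frac{\mathrm{cut}(W)}{r},
\]
with equality if every edge meeting $W$ has $z_y>\nu$.

If all cuts have at most $k-1$ edges, all slopes are positive, and the RB is indexable for every $h$. Suppose instead that $\mathrm{cut}(W)\ge k$ for some $W\subseteq\mathcal V$. Take $z_i=3$ on $W$ and $z_i=-1$ off $W$. Then equality holds for $-1<\nu<1$, and the slope there is negative. Choosing $C$ so that $a_o=0$ at $\nu=0$ gives a nonindexable instance.
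\end{proof}

\section{Examples}\label{a:ex}
Throughout, $n=3$, $\alpha=0$ and $\lambda_i\equiv1$.

\subsection*{The gap between the conditions}
Let $(\mu_1,\mu_2,\mu_3)=(1,1,\mu)$. Then $(q_0,q_1,q_2)=(1,2,3)$, $G=(1,1,3\mu-2)$ and $Q=(1,3,6)$. The conditions hold on the following ranges.
\begin{center}
\begin{tabular}{ll}
Rate assumption in \eqref{e:old} & $\mu=1$\\
Threshold-indexable for all nondecreasing costs & $2/3<\mu\le1$\\
Threshold-indexable for all convex nondecreasing costs & $2/3<\mu\le4/3$\\
Indexable for all costs & $\mu>2/3$
\end{tabular}
\end{center}
For $\mu=2$ and $h_i=i$, Remark \ref{r:ag} gives $(\nu_0,\nu_1,\nu_2)=(1,\,11/5,\,5/3)$. The model is indexable, but not by threshold policies.

\subsection*{Indexability with a negative marginal workload}
Let $(\mu_1,\mu_2,\mu_3)=(1,\frac14,1)$. Then $\delta=(1,-\frac34,\frac34)$, $(q_0,q_1,q_2)=(1,2,6)$ and $G=(1,-\frac12,4)$. So $w_1^{\{2\}}=-\frac13$. Yet
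\[
A_\emptyset^{-1}\delta=(\tfrac35,\tfrac15,\tfrac25),\qquad A_J^{-1}\delta=(1,1,1).
\]
By Theorem \ref{t:ac}(b), the model is indexable for every increasing cost.

Monotonicity cannot be replaced here by convexity. For $h=(2,0,1,2)$ we have $c^{\{2\}}=(-1,0,1)$. So $\{2\}$ is optimal at $\nu=0$, with a tie in state $1$. For small $\nu<0$ it remains optimal, with $a_1=-\nu/3>0$. The model is therefore not indexable.

\end{document}
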